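\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmA}[thm]{Theorem A}
\newtheorem{thmB}[thm]{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{para}[thm]{}

\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\subsec}[1]{\begin{center}\textbf{#1}\end{center}\nopagebreak}

\title{Normal complements, commuting units and the affine plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a field of odd characteristic $p$ and let $G$ be a finite $p$-group with cyclic derived subgroup. We show that $G$ has a normal complement in the group of normalized units of $kG$ if and only if either $G$ is abelian, or $k=\F_p$ and $|G'|=p$. In particular, the modular normal complement problem has a negative answer for groups of nilpotency class two, at every odd prime. We deduce this from a stronger statement: a two-generator $p$-group with cyclic derived subgroup of order greater than $p$ is not a quotient of the group $1+J$ for any nilpotent algebra $J$ of characteristic $p$. The obstruction is that the affine plane over $\F_p$ does not lift to $\Z/p^2$.
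\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\begin{para}
When is a finite $p$-group a retract of the unit group of its modular group algebra? Let $k$ be a field of characteristic $p$, and write $V(kG)$ for the group of units of augmentation $1$ in $kG$. A homomorphism $V(kG)\to G$ restricting to the identity on $G$ is the same thing as a \emph{normal complement} to $G$ in $V(kG)$. The question of its existence goes back to Johnson \cite{johnson} and Moran--Tench \cite{morantench}. Much of its interest comes from the modular isomorphism problem, which asks whether $kG$ determines $G$. Indeed, a retraction turns an isomorphism $kH\cong kG$ into a homomorphism $H\to G$, which one can then try to prove bijective.
\end{para}

\begin{para}
Normal complements do not always exist: Ivory \cite{ivory} found counterexamples among the $2$-groups of maximal class. For groups of nilpotency class two, on the other hand, there was good evidence in their favour. Over the integers the answer is positive for groups of odd order and class two, since these are circle groups of nilpotent rings \cite{aultwatters,sandlingcircle}. Over $\F_p$, Sandling \cite{sandlingcentral} constructed a normal complement for every group of class two whose derived subgroup is elementary abelian, and he solved the isomorphism problem for these groups. We refer to \cite{margolis} for a survey. To our knowledge, no $p$-group of class two without a normal complement in $V(\F_pG)$ was known. Our first theorem gives such groups for every odd $p$, and settles the problem for all groups of odd prime-power order with cyclic derived subgroup.
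\end{para}

\begin{thmA}\label{thmA}
Let $k$ be a field of odd characteristic $p$, and let $G$ be a finite $p$-group whose derived subgroup $G'$ is cyclic. Then $G$ has a normal complement in $V(kG)$ if and only if either $G$ is abelian, or $k=\F_p$ and $|G'|=p$.
\end{thmA}

\begin{para}
The new part of Theorem A is the necessity of the condition. Sufficiency is due to Johnson and Sandling, and we include a proof. The theorem applies to all metacyclic $p$-groups of odd order, and to the following example.
\end{para}

\begin{cor}\label{heisenberg}
Let $p$ be odd. The group of upper unitriangular $3\times3$ matrices over $\Z/p^2$, which has class two and order $p^6$, has no normal complement in its group of normalized units over any field of characteristic $p$.
\end{cor}

\begin{rem}
Over $\F_p$ there is no smaller example of class two, since a group of class two and order at most $p^5$ has elementary abelian derived subgroup. We also recall, without having been able to check the details, that \cite{kaurkhan} announces a normal complement over $\F_p$ for every split metacyclic $p$-group of class two. For odd $p$ this is compatible with Theorem A only when $|G'|=p$.
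\end{rem}

\begin{para}
The obstruction behind Theorem A does not use the group basis of $kG$. If $J$ is any nilpotent associative $k$-algebra, then the formal sums $1+w$ with $w\in J$ form a group $1+J$. The group $V(kG)$ is the case where $J$ is the augmentation ideal, so every finite $p$-group is a subgroup of some $1+J$. Our second theorem shows that quotients behave very differently.
\end{para}

\begin{thmB}\label{thmB}
Let $k$ be a field of odd characteristic $p$. Let $\Gamma$ be a non-abelian finite $p$-group with cyclic derived subgroup, generated by its centre and two further elements. If $\Gamma$ is a quotient of $1+J$ for some nilpotent $k$-algebra $J$, then $k=\F_p$ and $|\Gamma'|=p$.
\end{thmB}

\begin{para}
A quotient of a quotient is a quotient, so Theorem B also applies to groups whose derived subgroup is far from cyclic. The first two families below are obtained in this way, and the third by a variant of the proof.
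\end{para}

\begin{cor}\label{families}
Let $k$ be a field of odd characteristic $p$. None of the following groups $G$ is a quotient of $1+J$ for a nilpotent $k$-algebra $J$. In particular, none has a normal complement in $V(kG)$.
\begin{enumerate}[(i)]
\item Any two-generator finite $p$-group with $|G'/[G',G]|>p$.
\item The group of upper unitriangular $n\times n$ matrices over $\Z/p^m$, for $n\geq3$ and $m\geq2$.
\item The kernel of $\mathrm{SL}_2(\Z/p^m)\to\mathrm{SL}_2(\F_p)$, for $m\geq4$.
\end{enumerate}
\end{cor}

\begin{cor}\label{magnus}
Let $p$ be odd and $2\leq d<\infty$. The Magnus embedding of the free pro-$p$ group of rank $d$ in the group of power series with constant term $1$ in $\F_p\langle\!\langle X_1,\dots,X_d\rangle\!\rangle$ has no continuous retraction.
\end{cor}

\begin{para}
These results do not decide the modular isomorphism problem for odd $p$. That problem has a negative answer for $p=2$ \cite{counterexample}, and recent positive results include \cite{cycliccentre,tuzzolo}. What Corollary \ref{heisenberg} shows is that it cannot be solved for all groups of class two by constructing normal complements. Our arguments use that $p$ is odd, and we prove nothing for $p=2$. We also do not know whether \emph{every} group of class two and odd order with a normal complement over $\F_p$ has elementary abelian derived subgroup.
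\end{para}

\subsec{Outline of the arguments and structure of the paper}

\begin{para}
The set $1+J$ is both a group and an affine space over $\F_p$. The two structures are linked by a simple observation: if $u,v,v'$ lie on a line, then $u^{-1}v$ and $u^{-1}v'$ commute. In a group $\Gamma$ as in Theorem B, the commutator of two elements is a $2\times2$ determinant in suitable coordinates. A surjection $1+J\to\Gamma$ therefore gives a map from $1+J$ to the plane over $\Z/|\Gamma'|$ which takes lines into lines. This way of turning commuting pairs into collineations is taken from birational anabelian geometry, where Bogomolov and Tschinkel \cite{bogomolovtschinkel} use it to detect valuations on fields.
\end{para}

\begin{para}
In Section \ref{sec:plane} we prove two facts about affine planes. The main one is that the plane over $\F_p$ cannot be lifted to $\Z/p^2$ in a way that preserves collinearity. In Section \ref{sec:nilpotence} we use the nilpotence of $J$ to show that the map above is affine modulo $p$. It then restricts to such a lift on a suitable plane in $1+J$, unless $|\Gamma'|=p$. This proves Theorem B and its corollaries in Section \ref{sec:B}. In Section \ref{sec:A} we deduce Theorem A from the fact that a retraction respects centralizers.
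\end{para}

\subsec{Notation and conventions}

\begin{para}
Throughout, $p$ is an odd prime and $k$ is a field of characteristic $p$. Nilpotent algebras are associative and non-unital, and need not be finite-dimensional. We view $1+J$ inside the unital algebra $k\oplus J$. The words \emph{line}, \emph{linear} and \emph{affine} always refer to the prime field $\F_p$. Commutators are $[g,h]=ghg^{-1}h^{-1}$. For vectors $v,v'\in R^2$ over a commutative ring $R$ we write $\det(v,v')=v_1v_2'-v_2v_1'$.
\end{para}

\section{Some plane geometry}\label{sec:plane}

\begin{para}
We begin with a criterion for a function to be affine.
\end{para}

\begin{lem}\label{affine}
Let $E$ be an affine space over $\F_p$ and let $\psi\colon E\to\F_p$ be a function.
\begin{enumerate}[(i)]
\item If $\psi$ is affine on every line, then $\psi$ is affine.
\item Let $\chi\colon E\to\F_p$ be a non-constant affine function. If $\psi$ is affine on every line on which $\chi$ is non-constant, then $\psi$ is affine.
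\end{enumerate}
\end{lem}

\begin{proof}
For (i), choose an origin and subtract a constant so that $\psi(0)=0$. Then $\psi$ is homogeneous, and $\psi(v+v')=2\psi\bigl((v+v')/2\bigr)=\psi(v)+\psi(v')$.

For (ii), consider a line $t\mapsto P+te'$ on which $\chi$ is constant, and choose a direction $e$ along which $\chi$ is non-constant. Since $\psi$ is affine on lines of direction $e$, we have
\[
\psi(P+te')=\tfrac12\psi\bigl(P+t(e'+e)\bigr)+\tfrac12\psi\bigl(P+t(e'-e)\bigr).
\]
Both terms on the right are affine in $t$, because $\chi$ is non-constant along $e'\pm e$. So (i) applies.
\end{proof}

\begin{para}
The next proposition is the source of all our obstructions. Its analogue for the projective plane is well known, see for instance \cite{langer}. We need the affine version, which we prove using only four pencils of parallel lines.
\end{para}

\begin{prop}\label{nolift}
There is no map $\lambda\colon\F_p^2\to(\Z/p^2)^2$ such that $\lambda(P)\equiv P\pmod p$ and
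\begin{equation}\label{eq:collinear}
\det\bigl(\lambda(P+d)-\lambda(P),\ \lambda(P-d)-\lambda(P)\bigr)=0
\end{equation}
for all $P,d\in\F_p^2$.
\end{prop}

\begin{proof}
Suppose that $\lambda=(\lambda_1,\lambda_2)$ is such a map, and regard it as a $p$-periodic function on $\Z^2$. For $d\in\Z^2$ let $\delta_d$ be the second difference operator
\[
(\delta_d\varphi)(P)=\varphi(P+d)-2\varphi(P)+\varphi(P-d).
\]
Adding the first argument in \eqref{eq:collinear} to the second gives $\det\bigl(\lambda(P+d)-\lambda(P),\delta_d\lambda(P)\bigr)=0$. Here $\delta_d\lambda(P)$ is divisible by $p$ and $\lambda(P+d)-\lambda(P)\equiv d\pmod p$, so $\det(d,\delta_d\lambda)=0$ in $\Z/p^2$. Taking $d=(0,1)$, $(1,0)$, $(1,1)$ and $(1,-1)$ we obtain
\[
\delta_{(0,1)}\lambda_1=0,\qquad
\delta_{(1,0)}\lambda_2=0,\qquad
\delta_{(1,1)}\lambda_1=\delta_{(1,1)}\lambda_2,\qquad
\delta_{(1,-1)}\lambda_1=-\delta_{(1,-1)}\lambda_2 .
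\]
The first two equations say that
\[
\lambda_1(s,t)=A(s)+tB(s)\qquad\text{and}\qquad\lambda_2(s,t)=C(t)+sD(t)
\]
for some functions $A,B,C,D\colon\Z\to\Z/p^2$. Now add the last two equations and evaluate at $(s,0)$. The terms involving $B$ and $C$ cancel, and after dividing by $2$ we find
\[
A(s+1)-2A(s)+A(s-1)=D(1)-D(-1).
\]
Call the right hand side $c$. It does not depend on $s$, and it is divisible by $p$ because $A(s)\equiv s\pmod p$. Hence $A(s+1)-A(s)=m+cs$ for some $m\equiv1\pmod p$. Summing over $0\leq s<p$ and using that $A$ is $p$-periodic gives
\[
0=pm+c\,\frac{p(p-1)}2=p\qquad\text{in }\Z/p^2,
\]
which is absurd.
\end{proof}

\section{A consequence of nilpotence}\label{sec:nilpotence}

\begin{para}
Let $J$ be a nilpotent $k$-algebra. The group $1+J$ usually has many homomorphisms to $\F_p$ which do not factor through $J/J^2$. In this section we show that none of them can occur in a pair of characters coming from a non-abelian quotient of the kind considered in Theorem B.
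\end{para}

\begin{para}\label{characters}
We will use two elementary facts about a homomorphism $\psi\colon1+J\to\F_p$. First, every line in $1+J$ has the form $t\mapsto u(1+tw)$ with $u\in1+J$ and $w\in J$, and $\psi$ is affine on this line if and only if
\[
\psi(1+tw)=t\,\psi(1+w)\qquad\text{for all }t\in\F_p.
\]
Second, $\psi$ is affine if and only if it vanishes on $1+J^2$. Indeed, if $\ell(w)=\psi(1+w)$ is linear, then the identity $\ell(w+w'+ww')=\ell(w)+\ell(w')$ gives $\ell(J^2)=0$. The converse holds because $(1+J)/(1+J^2)$ is the additive group of $J/J^2$.
\end{para}

\begin{prop}\label{linear}
Let $f\colon1+J\to\F_p^2$ be a surjective homomorphism such that $\det(f(u),f(v))=0$ whenever $uv=vu$. Then $w\mapsto f(1+w)$ is linear, and $k=\F_p$.
\end{prop}

\begin{proof}
Since $J$ is nilpotent, there is a largest $n\geq1$ such that $f(1+J^n)\neq0$. By \S\ref{characters}, linearity is equivalent to $n=1$. Suppose that $n\geq2$, and choose $b\in J^n$ with $e=f(1+b)\neq0$. For $u\in1+J$ and $t\in\F_p$, the elements $u+tb$ and $u(1+b)^t$ are congruent modulo $J^{n+1}$. Therefore
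\begin{equation}\label{eq:perturb}
f(u+tb)=f(u)+te.
\end{equation}
Complete $e$ to a basis $e,e'$ of $\F_p^2$ with $\det(e,e')=1$, and write $f=\psi e+\chi e'$. Then $\psi$ and $\chi$ are non-zero homomorphisms to $\F_p$, we have $\chi(u)=\det(e,f(u))$, and $\psi(1+b)=1$.

Let $w\in J$ and $t\in\F_p$. The units $1+w$ and $1+tw$ commute, and so do $1+(w+b)$ and $1+t(w+b)$. Using \eqref{eq:perturb}, this gives the two equations
\[
\det\bigl(f(1+w),f(1+tw)\bigr)=0,\qquad
\det\bigl(f(1+w)+e,\ f(1+tw)+te\bigr)=0 .
\]
Their difference reads $\chi(1+tw)=t\,\chi(1+w)$. So $\chi$ is affine on every line, and hence affine by Lemma \ref{affine}(i). The first equation now becomes
\[
\chi(1+w)\bigl(t\,\psi(1+w)-\psi(1+tw)\bigr)=0 .
\]
The function $\chi$ is non-constant on the line $u(1+tw)$ precisely when $\chi(1+w)\neq0$. Thus $\psi$ is affine on every line on which $\chi$ is non-constant, and $\psi$ is affine by Lemma \ref{affine}(ii). By \S\ref{characters} it vanishes on $1+J^2$, which contradicts $\psi(1+b)=1$. This proves that $\varphi(w)=f(1+w)$ is linear.

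For the last claim, let $c\in k$. Since $1+w$ and $1+cw$ commute, we have $\det(\varphi(w),\varphi(cw))=0$ for all $w$. Polarizing gives
\[
\det\bigl(\varphi(w),\varphi(cw')\bigr)+\det\bigl(\varphi(w'),\varphi(cw)\bigr)=0 .
\]
If $\varphi(w')=0$, it follows that $\varphi(cw')=0$, since $\varphi$ is surjective. So the kernel of $\varphi$ is a $k$-subspace, and $\F_p^2$ inherits the structure of a $k$-vector space. Every non-zero vector is an eigenvector of every $c\in k$, so each $c$ acts as a scalar from $\F_p$. Hence $k=\F_p$.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

\begin{para}
We first isolate the property of the target group that makes the argument work.
\end{para}

\begin{defn}
A \emph{chart} on a group $\Gamma$ is a map $\Delta\colon\Gamma\to(\Z/p^2)^2$ with the following two properties.
\begin{enumerate}[(i)]
\item The reduction of $\Delta$ modulo $p$ is a surjective homomorphism $\Gamma\to\F_p^2$.
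\item For all $g\in\Gamma$ and all commuting $h,h'\in\Gamma$ we have $\det\bigl(\Delta(gh)-\Delta(g),\Delta(gh')-\Delta(g)\bigr)=0$.
\end{enumerate}
\end{defn}

\begin{thm}\label{chart}
A group which admits a chart is not a quotient of $1+J$ for any nilpotent $k$-algebra $J$.
\end{thm}

\begin{proof}
Let $r\colon1+J\to\Gamma$ be a surjective homomorphism and let $\Delta$ be a chart on $\Gamma$. The reduction $f$ of $\Delta\circ r$ modulo $p$ satisfies the hypothesis of Proposition \ref{linear}, so $w\mapsto f(1+w)$ is linear and surjective. Choose a linear section $\sigma\colon\F_p^2\to J$ of this map, and put
\[
\lambda(P)=\Delta\bigl(r(1+\sigma(P))\bigr).
\]
Then $\lambda(P)\equiv P\pmod p$. Given $P,d\in\F_p^2$, let $u=1+\sigma(P)$ and $w=u^{-1}\sigma(d)$, so that
\[
1+\sigma(P\pm d)=u(1\pm w).
\]
The units $1+w$ and $1-w$ commute. Property (ii) of the chart, applied to $g=r(u)$, $h=r(1+w)$ and $h'=r(1-w)$, is then equation \eqref{eq:collinear}. This contradicts Proposition \ref{nolift}.
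\end{proof}

\begin{para}\label{coordinates}
It remains to construct charts. Let $G$ be a finite $p$-group with $G'$ cyclic of order $p^n>1$. A cyclic $p$-group is generated by a single member of any generating set, so there are $x,y\in G$ such that $a=[x,y]$ generates $G'$. Define $q(g)$, $\alpha(g)$ and $\beta(g)$ in $\Z/p^n$ by
\[
gag^{-1}=a^{q(g)},\qquad [g,y]=a^{\alpha(g)},\qquad [x,g]=a^{\beta(g)},
\]
and put $\Delta=(\alpha,\beta)\colon G\to(\Z/p^n)^2$. Since $G$ is a $p$-group, $q(g)\equiv1\pmod p$. Note that $\Delta(x)=(1,0)$ and $\Delta(y)=(0,1)$, and that $\Delta(g)=0$ if and only if $g$ commutes with $x$ and $y$.
\end{para}

\begin{lem}\label{cocycle}
With the notation of \S\ref{coordinates}, the following hold.
\begin{enumerate}[(i)]
\item $\Delta(gh)=\Delta(g)+q(g)\Delta(h)$ for all $g,h\in G$.
\item The restriction of $\Delta$ to $\langle x,y\rangle$ is surjective.
\item If $G$ is generated by $x$, $y$ and its centre, then $[g,h]=a^{\det(\Delta(g),\Delta(h))}$ for all $g,h\in G$.
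\end{enumerate}
\end{lem}

\begin{proof}
For $h\in G$ define $c_h\colon G\to\Z/p^n$ by $[g,h]=a^{c_h(g)}$. The identity $[gg',h]=g[g',h]g^{-1}[g,h]$ says that $c_h$ is a crossed homomorphism:
\[
c_h(gg')=c_h(g)+q(g)c_h(g').
\]
Since $\alpha=c_y$ and $\beta=-c_x$, this proves (i).

For an integer $q\equiv1\pmod p$, put $s_i(q)=1+q+\dots+q^{i-1}$. As $p$ is odd, $s_i(q)$ has the same $p$-adic valuation as $i$. Since $s_j(q)-s_i(q)=q^is_{j-i}(q)$, the numbers $s_i(q)$ with $0\leq i<p^n$ represent all residues modulo $p^n$. By (i),
\[
\Delta(x^iy^j)=\bigl(s_i(q(x)),\ q(x)^is_j(q(y))\bigr),
\]
which proves (ii).

For (iii), compare the crossed homomorphisms $c_h$ and $\beta(h)\alpha-\alpha(h)\beta$. Both vanish on the centre, both take the value $\beta(h)$ at $x$, and both take the value $-\alpha(h)$ at $y$. So they are equal.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $\Gamma$ is generated by its centre and $x,y$, and let $r\colon1+J\to\Gamma$ be a surjective homomorphism. The group $\Gamma'$ is the normal closure of $[x,y]$. Every subgroup of a cyclic normal subgroup is normal, so $[x,y]$ generates $\Gamma'$. Thus Lemma \ref{cocycle} applies to $\Gamma$, with $|\Gamma'|=p^n$.

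By (i) and (ii), the reduction of $\Delta$ modulo $p$ is a surjective homomorphism. By (iii), its composition with $r$ satisfies the hypothesis of Proposition \ref{linear}. Hence $k=\F_p$. Moreover, if $h$ and $h'$ commute, then (i) and (iii) give
\[
\det\bigl(\Delta(gh)-\Delta(g),\Delta(gh')-\Delta(g)\bigr)=q(g)^2\det\bigl(\Delta(h),\Delta(h')\bigr)=0 .
\]
If $n\geq2$, the reduction of $\Delta$ modulo $p^2$ is therefore a chart on $\Gamma$, contrary to Theorem \ref{chart}. So $n=1$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{heisenberg} and \ref{families}]
In case (i) of Corollary \ref{families}, the quotient $G/[G',G]$ has two generators and its derived subgroup is cyclic of order greater than $p$, so Theorem B applies. The group of Corollary \ref{heisenberg} is a special case. The groups in (ii) map onto it, by taking the upper left $3\times3$ block and reducing modulo $p^2$.

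For (iii) we construct a chart. Write each $g\in G$ as $g=\tau(g)\bigl(1+pX(g)\bigr)$, where $\tau(g)=\frac12\operatorname{tr}(g)$ is a unit and $X(g)$ is a traceless matrix, which we consider modulo $p^2$. For traceless $2\times2$ matrices $X$ and $Y$, the matrix $XY+YX$ is scalar. It follows that
\[
X(gh)=X(g)+X(h)+\tfrac p2\bigl(X(g)X(h)-X(h)X(g)\bigr).
\]
So $X$ modulo $p$ is a homomorphism onto $\mathfrak{sl}_2(\F_p)$, and for fixed $g$ the difference $X(gh)-X(g)$ is a $\Z/p^2$-linear function of $X(h)$. If $h$ and $h'$ commute, then $X(h)$ and $X(h')$ commute modulo $p^2$, because $m\geq4$. Since $p$ is odd, the bracket is an isomorphism $\Lambda^2\mathfrak{sl}_2(\Z/p^2)\to\mathfrak{sl}_2(\Z/p^2)$. Hence $X(h)\wedge X(h')=0$, and the same holds after applying any linear map to both vectors. The two off-diagonal entries of $X$ thus form a chart, and Theorem \ref{chart} applies.
\end{proof}

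\begin{proof}[Proof of Corollary \ref{magnus}]
Let $\mathfrak m$ be the ideal generated by the variables. The free pro-$p$ group of rank $d$ maps continuously onto the finite group of Corollary \ref{heisenberg}. A continuous retraction would give a continuous surjection from $1+\mathfrak m$ onto that group. This surjection would factor through $1+\mathfrak m/\mathfrak m^N$ for some $N$, contrary to Theorem B.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

\begin{para}
The group $G$ in Theorem A may need many generators modulo its centre, so Theorem B does not apply to it directly. We pass to a two-generator subgroup, using the central product decomposition of Cheng \cite{cheng}, which in our case follows from Lemma \ref{cocycle}.
\end{para}

\begin{prop}\label{necessity}
Let $G$ be a non-abelian finite $p$-group with cyclic derived subgroup. If there is a retraction $r\colon V(kG)\to G$, then $k=\F_p$ and $|G'|=p$.
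\end{prop}

\begin{proof}
Choose $x,y$ as in \S\ref{coordinates}, and put $P=\langle x,y\rangle$ and $C=C_G(P)$. Given $g\in G$, Lemma \ref{cocycle}(ii) provides $h\in P$ with $\Delta(h)=\Delta(g)$. Then $\Delta(h^{-1}g)=0$ by Lemma \ref{cocycle}(i), so $h^{-1}g\in C$. Hence $G=PC$.

Let $\Gamma=r(V(kP))$. Every element of $kP$ commutes with $C$, and $r$ is the identity on $C$, so $\Gamma$ centralizes $C$. Since $\Gamma$ contains $P$, we have $\Gamma=P(\Gamma\cap C)$. The subgroup $\Gamma\cap C$ commutes with both $P$ and $C$, so it is central. Thus $\Gamma$ is generated by its centre and $x,y$, and $\Gamma'=G'$. Finally $V(kP)=1+J$, where $J$ is the augmentation ideal of $kP$, which is nilpotent. The result follows from Theorem B.
\end{proof}

\begin{para}
For completeness we recall why the remaining groups have normal complements. The second case follows Sandling \cite{sandlingabelian,sandlingcentral}.
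\end{para}

\begin{prop}\label{sufficiency}
Let $G$ be a finite $p$-group. If $G$ is abelian, or if $k=\F_p$ and $|G'|=p$, then there is a retraction $V(kG)\to G$.
\end{prop}

\begin{proof}
If $G$ is abelian, the $p^i$th power of any element of $kG$ is supported on $G^{p^i}$. So $G$ is a finite pure subgroup of the abelian group $V(kG)$, and hence a direct factor.

Now let $k=\F_p$, and let $G'=\langle z\rangle$ have order $p$, so that $z$ is central. Let $I$ be the augmentation ideal and put $S=\F_pG/(z-1)I$. The kernel of $S\to\F_p[G/G']$ is the line spanned by $z-1$, and it is annihilated by $I$. Writing $V(S)$ for the image of $V(\F_pG)$, we obtain an exact sequence
\[
1\longrightarrow G'\longrightarrow V(S)\longrightarrow V(\F_p[G/G'])\longrightarrow1 .
\]
In particular $G$ embeds in $V(S)$, and it suffices to show that it is a direct factor. Every ring commutator in $S$ is a multiple of $z-1$. So the image of $I^2$ is central in $S$, and a product of three or more elements of $I$ does not depend on the order of the factors.

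Choose $x_1,\dots,x_d\in G$ whose images form a basis of $G/G'$, of orders $p^{n_1},\dots,p^{n_d}$. For a multi-index $\delta$ put $X^\delta=\prod_i(x_i-1)^{\delta_i}$. Let $D$ be the set of $\delta$ such that $0\leq\delta_i<p^{n_i}$ for all $i$ and some $\delta_i$ is prime to $p$. In $\F_p[G/G']$, every non-zero monomial of positive degree equals $(X^\delta)^{p^s}$ for a unique $\delta\in D$ and a unique $s\geq0$. It follows that the units $u_\delta=1+X^\delta$, for $\delta\in D$, generate $V(\F_p[G/G'])$, and that the product of their orders is the order of this group. They therefore form a basis. Those with $|\delta|=1$ generate $G/G'$.

Let $\delta\in D$ with $|\delta|\geq2$, and let $p^s$ be the order of $u_\delta$ in $V(\F_p[G/G'])$. Then $s\geq1$, and $p^s\delta_i\geq p^{n_i}$ for some $i$. In $S$ we have $u_\delta^{p^s}=1+X^{p^s\delta}$. The monomial $X^{p^s\delta}$ contains the factor $x_i^{p^{n_i}}-1$, which is a multiple of $z-1$. It contains at least one more factor from $I$, since otherwise $\delta_i=p^{n_i-s}$ would be the only non-zero entry of $\delta$, forcing $|\delta|=1$. So $u_\delta$ has order $p^s$ in $V(S)$ as well.

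The $u_\delta$ with $|\delta|\geq2$ thus generate a central subgroup $K$ of $V(S)$ which maps isomorphically onto a complement of $G/G'$ in $V(\F_p[G/G'])$. Hence $V(S)=G\times K$.
\end{proof}

\begin{para}
Propositions \ref{necessity} and \ref{sufficiency} together prove Theorem A.
\end{para}

\begin{rem}
The obstruction also applies to finite groups that are not $p$-groups. Let $H$ be a finite group with Sylow $p$-subgroup $G$, and suppose that $H$ has a normal complement in $V(kH)$. The corresponding retraction maps the $p$-group $V(kG)$ onto a $p$-subgroup of $H$ containing $G$, and hence onto $G$. So $G$ is none of the groups in Corollary \ref{families}, and if $G'$ is cyclic and non-trivial, then $k=\F_p$ and $|G'|=p$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{aultwatters}
J.~C. Ault and J.~F. Watters, \emph{Circle groups of nilpotent rings}, Amer. Math. Monthly \textbf{80} (1973).

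\bibitem{bogomolovtschinkel}
F.~Bogomolov and Yu.~Tschinkel, \emph{Commuting elements in Galois groups of function fields}, in: Motives, polylogarithms and Hodge theory, Part I, International Press, 2002.

\bibitem{cheng}
Y.~Cheng, \emph{On finite $p$-groups with cyclic commutator subgroup}, Arch. Math. \textbf{39} (1982).

\bibitem{cycliccentre}
D.~Garc\'ia-Lucas and L.~Margolis, \emph{On the modular isomorphism problem for groups of nilpotency class 2 with cyclic center}, Forum Math. \textbf{36} (2024).

\bibitem{counterexample}
D.~Garc\'ia-Lucas, L.~Margolis and \'A.~del R\'io, \emph{Non-isomorphic 2-groups with isomorphic modular group algebras}, J. Reine Angew. Math. \textbf{783} (2022).

\bibitem{ivory}
L.~R. Ivory, \emph{A note on normal complements in mod $p$ envelopes}, Proc. Amer. Math. Soc. \textbf{79} (1980).

\bibitem{johnson}
D.~L. Johnson, \emph{The modular group-ring of a finite $p$-group}, Proc. Amer. Math. Soc. \textbf{68} (1978).

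\bibitem{kaurkhan}
S.~Kaur and M.~Khan, \emph{A note on normal complement problem for split metacyclic groups}, Comm. Algebra \textbf{47} (2019).

\bibitem{langer}
A.~Langer, \emph{The Bogomolov--Miyaoka--Yau inequality for logarithmic surfaces in positive characteristic}, Duke Math. J. \textbf{165} (2016).

\bibitem{margolis}
L.~Margolis, \emph{The modular isomorphism problem: a survey}, Jahresber. Dtsch. Math.-Ver. \textbf{124} (2022).

\bibitem{morantench}
L.~E. Moran and R.~N. Tench, \emph{Normal complements in mod $p$-envelopes}, Israel J. Math. \textbf{27} (1977).

\bibitem{sandlingcircle}
R.~Sandling, \emph{Group rings of circle and unit groups}, Math. Z. \textbf{140} (1974).

\bibitem{sandlingabelian}
R.~Sandling, \emph{Units in the modular group algebra of a finite abelian $p$-group}, J. Pure Appl. Algebra \textbf{33} (1984).

\bibitem{sandlingcentral}
R.~Sandling, \emph{The modular group algebra of a central-elementary-by-abelian $p$-group}, Arch. Math. \textbf{52} (1989).

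\bibitem{tuzzolo}
D.~Tuzzolo, \emph{Short Jennings series and the modular isomorphism problem}, arXiv:2610.40868.

\end{thebibliography}

\end{document}
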